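# δ-Decidability over the Reals without Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Avigad and Clarke proved that sentences over the reals with computable functions are δ-decidable, provided that every quantifier is bounded and every inequality in the matrix may be perturbed. We extend their theorem to sentences with unbounded quantifiers, arbitrary alternation and exact polynomial constraints, in which log and sin may be applied on their whole domains. In particular, the undecidable theory of (ℝ, +, ·, <, exp, sin) is δ-decidable if each evaluation of sin may have absolute error δ and each evaluation of exp may have relative error δ. No number-theoretic conjecture is used. For unbounded existential sentences over (ℝ, +, ·, <, exp), we show that the problem is ∃ℝ-complete.

## 1. Introduction

### Previous results

The main theorem of Gao, Avigad and Clarke [GAC, Theorem 5.1] gives an algorithm that takes a bounded sentence φ with computable functions and a rational δ > 0. It correctly answers either "φ is true" or "the δ-strengthening of φ is false". They also show that boundedness cannot be dropped for arbitrary computable functions.

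Later numerical results either keep the bounds or give up completeness. The quasi-decision procedure of Franek, Ratschan and Zgliczynski [FRZ] treats a bounded fragment. The procedure of Gallego-Hernández, Lipparini and Mansutti [GLM] combines exact polynomial reasoning with δ-tolerant exp and sin on existential formulas, but it is incomplete.

For unbounded quantifiers, the following is known.

- The theory of the real field is decidable [Ta].
- With sin, even the existential theory is undecidable [Ri, La].
- With exp, decidability is Tarski's open problem. It follows from Schanuel's conjecture, by Macintyre and Wilkie [MW]. Berarducci and Gallinaro [BG] recently obtained a simple axiomatization under the same conjecture.
- Unconditional results cover fragments, such as exp applied to a single variable [McW, Ko] or integer powers of a fixed number [GM].

We know of no earlier δ-decision procedure for unbounded sentences over the real field with either exp or sin, apart from those conditional on a conjecture.

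### Definitions

Semialgebraic functions in the input have coefficients in ℚ(π). They are given by defining formulas and need not be continuous. A **basic function** on ℝⁿ has the form

$$t=s_0+\log r+\sum_{j=1}^m q_j\sin s_j ,$$

where $r>0$ and $s_0,\dots,s_m$ are semialgebraic and $q_j\in\mathbb Q$. An **admissible function** is a function $t$ given by a program that, for each rational η > 0, outputs a basic function uniformly within η of $t$ on ℝⁿ.

For example, every computable function on $[0,1]^n$ is admissible once its arguments are clamped to $[0,1]$: interpolate on a fine grid. Every computable ℤⁿ-periodic function is admissible, by Fejér's theorem.

**Formulas** are built with ∧, ∨ and the quantifiers ∀, ∃ over all of ℝ, from two kinds of atoms:

- *exact atoms* $p>0$ and $p\ge0$, with $p$ a polynomial over ℚ(π);
- *numerical atoms* $t>0$ and $t\ge 0$, with $t$ admissible.

As in [GAC], negation is a derived operation. The strengthening $\varphi^{+\delta}$ replaces 0 by δ in each numerical atom, and the weakening $\varphi^{-\delta}$ replaces it by −δ. Exact atoms are unchanged. We have $\neg(\varphi^{+\delta})\leftrightarrow(\neg\varphi)^{-\delta}$.

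### New results

**Theorem A.** *There is an algorithm that, given any sentence φ as above and a rational δ > 0, halts and correctly returns one of the answers "φ is true" and "$\varphi^{+\delta}$ is false".*

Applied to ¬φ, the algorithm solves the dual problem, with answers "φ is false" and "$\varphi^{-\delta}$ is true".

Theorem A contains the main theorem of [GAC]. Rescale the bounded quantifiers to $[0,1]$ as in [GAC, §7]; this commutes with strengthening. Then write the bounds as exact atoms, and regard the terms of the matrix as computable functions on a cube. Tarski's theorem is the case with no numerical atoms.

**Corollary.** *Given any sentence φ of (ℝ, +, ·, <, exp, sin) and a rational δ > 0, one can correctly report one of the following:*

- *φ is true;*
- *φ fails when an adversary may change each evaluation of sin by at most δ and each evaluation of exp by a factor in $[e^{-\delta},e^{\delta}]$.*

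To make this precise, put φ in negation normal form. Working from the innermost terms outwards, rewrite its atoms by

$$\theta(\sin s)\ \mapsto\ \forall z\,(z-\sin s\ne0\ \vee\ \theta(z)),$$

$$\theta(e^s)\ \mapsto\ \forall z\,(z\le0\ \vee\ \log z-s\neq0\ \vee\ \theta(z)).$$

Here $t\neq0$ stands for the numerical formula $t>0\vee -t>0$, and $\log z$ is taken to be 0 for $z\le0$. All other atoms are exact. The corollary is Theorem A for the resulting sentence.

As another application, the distance from a nonempty semialgebraic set to ℤⁿ is computable, since $\operatorname{dist}(x,\mathbb Z^n)$ is admissible. Whether the set meets ℤⁿ is undecidable.

We give no running time bound for Theorem A. For existential sentences with exp, we determine the complexity.

**Theorem B.** *Let $S\subseteq\mathbb R^n\times\mathbb R_{>0}^n$ be given by an existential formula in the language of ordered rings, and let δ ∈ (0,1) be a rational written in binary. In polynomial time one can construct an existential sentence ψ in the language of ordered rings such that*

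$$\exists (x,y)\in S:\ x=\log y\quad\Longrightarrow\quad\psi\quad\Longrightarrow\quad\exists (x,y)\in S:\ \|x-\log y\|_\infty<\delta .$$

Every existential sentence of (ℝ, +, ·, <, exp) takes the form on the left after its subterms are named. Its δ-decision problem, with relative error in exp, therefore reduces to the existential theory of the real field. It also contains that theory, so it is ∃ℝ-complete. In particular it is solvable in PSPACE [Ca].

Section 5 shows that the restrictions on numerical atoms are needed. Allowing terms $w\sin x$ makes the problem undecidable, and allowing absolute error in exp would solve Tarski's problem.

### Sources of the methods

The treatment of log adapts the embedding argument of Ressayre [Res] and of van den Dries, Macintyre and Marker [DMM]. We run it modulo infinitesimals, which removes the need for the theory of restricted exp. The axioms for sin are modelled on Hrushovski's theory of pseudofinite fields with an additive character [Hr], with van der Corput's lemma in place of the Weil bound. Related equidistribution results are in [PS]. Theorem B uses the decomposition of Frank and Tardos [FT].

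## 2. The axioms and the algorithm

We use the language of ordered rings with a constant π and function symbols log, cos and sin. Write $\Psi(x)=\cos x+i\sin x$, applied coordinatewise to tuples. Let **T** be the following recursive theory.

**(T1)** The axioms of real closed fields, and all true inequalities between π and rational numbers.

**(T2)** For $x,y>0$, we have $\log(xy)=\log x+\log y$ and $\log x\le x-1$. Every element is the logarithm of a positive element.

**(T3)** $|\Psi(x)|=1$, $\ \Psi(x+y)=\Psi(x)\Psi(y)$, and $|\Psi(x)-1-ix|\le x^2$.

**(T4)** Let $P(w)=c_0+\sum_{a\in A}c_aw^a$, where $A\subset\mathbb Z^k\setminus\{0\}$ is finite and the coefficients lie in ℚ(i). Let $f=(f_1,\dots,f_k)$ and $g$ be semialgebraic $C^1$ functions on $[\alpha,\beta]$, where α < β. Suppose that $g'>0$ and that, for each $a\in A$, the function $(a\cdot f')/g'$ is monotone and has absolute value at least 1. Then some $x\in[\alpha,\beta]$ satisfies

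$$\operatorname{Re}P(\Psi(f(x)))\ \ge\ \operatorname{Re}c_0-\frac{3\sum_{a\in A}|c_a|}{g(\beta)-g(\alpha)} .$$

Here (T4) is a scheme. It has one instance for each $P$ and each choice of ordered-ring formulas for $f$ and $g$, with their parameters universally quantified. "Monotone" always includes "constant".

The real numbers satisfy **T**. Only (T4) needs an argument. After the substitution $u=g(x)$, each phase $a\cdot f$ has a monotone derivative of absolute value at least 1. Van der Corput's lemma [St, Chapter VIII, §1.2] then gives $|\int e^{i\,a\cdot f}\,du|\le3$. So the mean of $\operatorname{Re}P(\Psi(f))$ with respect to $u$ satisfies the stated bound, and hence so does its maximum.

Call a formula *basic* if its numerical atoms use basic functions. Basic formulas can be expressed in the language of **T**.

**Theorem 1 (transfer).** *If a basic sentence φ is true in ℝ, then $\mathbf T\vdash\varphi^{-\delta}$ for every rational δ > 0.*

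*Proof of Theorem A from Theorem 1.* Put η = δ/4. Replace each admissible function in φ by a basic function within η, obtaining a basic sentence θ. Over ℝ,

$$\theta^{+\eta}\Rightarrow\varphi,\qquad \varphi^{+\delta}\Rightarrow\theta^{+3\eta}.$$

Enumerate the proofs from **T**. On finding a proof of $\theta^{+\eta}$, answer "φ is true". On finding a proof of $\neg(\theta^{+3\eta})$, answer "$\varphi^{+\delta}$ is false". Either answer is correct because ℝ satisfies **T**.

One of $\theta^{+2\eta}$ and its negation is true. Weakening the true one by η gives one of the two sentences sought. By Theorem 1, the search halts. ∎

## 3. Proof of the transfer theorem

### 3.1 Preliminaries

Let $\mathfrak c=2^{\aleph_0}$, and let $K$ and $K^*$ be $\mathfrak c^+$-saturated models of **T**. In either model we use the following notation.

- $O$ is the ring of finite elements, and $\operatorname{st}:O\to\mathbb R$ is the standard part.
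- $a\approx b$ means that $a-b$ is infinitesimal.
- $a\sim b$ means that $a/b\approx1$.
- $v$ is the natural valuation. Thus $v(a)=v(b)$ exactly when $a/b$ is neither infinite nor infinitesimal.

By saturation, st is onto. Since π is transcendental, ℚ(π) is a subfield of $O$. A maximal subfield of $O$ containing ℚ(π) maps isomorphically onto ℝ under st; this is the usual lifting of the residue field of a real closed field. Fix such a subfield in each model and identify it with ℝ. It need not be closed under log or sin.

By (T2), for $x>0$ and $n\ge1$,

$$n(1-x^{-1/n})\le\log x\le n(x^{1/n}-1).$$

So log is an increasing bijection from the positive elements onto the field. We call its inverse exp. The same inequalities show that $\log x$ is finite exactly when $v(x)=0$, and that in this case $\operatorname{st}\log x$ is the real logarithm of $\operatorname{st}x$. Hence, for positive $a,b$, we have $a\sim b$ if and only if $\log a\approx\log b$. Also $\log x\le2\sqrt x$.

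The map $\chi=\operatorname{st}\circ\,\Psi$ is a homomorphism from the additive group to the unit circle $\mathbb T\subset\mathbb C$. For finite $x$ we have $\chi(x)=e^{i\operatorname{st}x}$: apply (T3) to $x/n$ and let $n\to\infty$.

A *small field* is a real closed subfield of cardinality $\mathfrak c$ containing ℝ. An *isomorphism* of small fields is an isomorphism of ordered fields fixing ℝ. It preserves ≈ and ∼. "Definable" always refers to the language of ordered rings. We write $E\langle c\rangle$ for the real closure of $E(c)$. Its elements are the values $F(c)$ of $E$-definable functions.

Let $h:E\to E^*$ be an isomorphism and $c\in K\setminus E$. We say that $c^*\in K^*$ **matches** $c$ if it realizes the $h$-image of the cut of $c$ over $E$. Such elements exist by saturation. Each gives an extension $E\langle c\rangle\to E^*\langle c^*\rangle$ of $h$, sending $F(c)$ to $F^h(c^*)$, where $F^h$ is obtained by applying $h$ to the parameters of $F$.

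We use three standard facts about a small field $E$.

**(V1)** If $v(a)\neq v(b)$, then $|a+b|\ge\frac12\max(|a|,|b|)$.

**(V2)** If $v(E\langle c\rangle)\ne v(E)$, then $v(c-b)\notin v(E)$ for some $b\in E$.

**(V3)** If $v(E\langle c\rangle)=v(E)$, every positive element of $E\langle c\rangle$ is ∼ an element of $E$. If the elements $z_j>0$ have values that are ℚ-independent over $v(E)$, every positive element of $E\langle z_0,z_1,\dots\rangle$ is ∼ a finite product $a\prod z_j^{q_j}$ with $a\in E^{>0}$ and $q_j\in\mathbb Q$.

For (V2), factor polynomials over $E$ into linear factors and factors $(X-b)^2+d^2$. Then use that real closure replaces a value group by its divisible hull. For (V3), first match the value, and then correct by a factor from $\mathbb R\subseteq E$.

### 3.2 Matching the character

**Lemma 2.** *Let $h:E\to E^*$ be an isomorphism of small fields that preserves χ. Let $c\in K\setminus E$, and let $c^*$ match $c$. Assume that either*

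1. *$v(E\langle c\rangle)=v(E)$, or*
2. *$c>0$ and $v(c)\notin v(E)$.*

*Then some $x$ matching $c$ gives an extension of $h$ to $E\langle c\rangle$ that preserves χ. In case 2 we can take $x\sim c^*$.*

*Proof.* We define a family $\mathcal I$ of closed intervals in $K^*$, directed under reverse inclusion.

In case 1, it consists of the intervals $[\alpha,\beta]$ with $\alpha,\beta\in E^*$ and $\alpha<c^*<\beta$. By (V3), for each $a\in E^*$ the distance $|c^*-a|$ is ∼ an element of $E^*$. So both sides of the cut are nonempty, and neither has an element nearest to $c^*$. Thus $\bigcap\mathcal I$ is the set of elements matching $c$.

In case 2, it consists of the intervals $[(1-\rho)c^*,(1+\rho)c^*]$ with rational $0<\rho<1$. All their elements match $c$, and $\bigcap \mathcal I=\{x:x\sim c^*\}$.

In both cases the following hold.

**(a)** Every $E^*$-definable set containing $c^*$ contains a member of $\mathcal I$.

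**(b)** If $g$ is $E^*$-definable and $g(c^*)\notin E^*+O$, then $g(\beta)-g(\alpha)$ is infinite for all sufficiently small $[\alpha,\beta]\in\mathcal I$.

Statement (a) follows from quantifier elimination. For (b) in case 1, take the interval small enough that $g$ is monotone on it. Then $|g(\beta)-g(\alpha)|\ge|g(c^*)-g(\alpha)|$, which is infinite because $g(\alpha)\in E^*$.

For (b) in case 2, note that $E^*\langle g(c^*)\rangle=E^*\langle c^*\rangle$. By (V2) and (V3),

$$g(c^*)-b\sim a\,(c^*)^q$$

for some $a,b\in E^*$ and some rational $q\ne0$. This quantity is infinite by hypothesis. The relation $g(x)-b\sim ax^q$ is a conjunction of $E^*$-definable conditions, so it holds for every $x$ matching $c$. Therefore

$$g(\beta)-g(\alpha)\sim a\,(c^*)^q\big((1+\rho)^q-(1-\rho)^q\big),$$

which is infinite.

By saturation, it now suffices to prove a finite statement. Given $E$-definable functions $F_1,\dots,F_m$, an interval $I\in\mathcal I$ and a rational ε > 0, we must find $x\in I$ with

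$$|\chi(F_j^h(x))-\chi(F_j(c))|<\varepsilon\qquad(1\le j\le m).\tag{1}$$

The group $K/(E+O)$ is a ℚ-vector space, so the classes of the $F_j(c)$ generate a free abelian group. Choose integer combinations $f_1,\dots,f_k$ of the $F_j$ whose values at $c$ represent a basis. Since $\mathbb R\subseteq E$, we can write

$$F_j=\sum_l n_{jl}f_l+b_j+\eta_j ,$$

where $n_{jl}\in\mathbb Z$, $b_j\in E$, and $\eta_j$ is $E$-definable with $\eta_j(c)\approx0$.

By (a), shrink $I$ so that $|\eta_j^h|<\varepsilon/2$ on it. We have $\chi(h(b_j))=\chi(b_j)$. So if $k=0$, any $x\in I$ satisfies (1). If $k>0$, then (1) holds as soon as $\chi(f^h(x))$ lies in a suitable open neighbourhood $W\subseteq\mathbb T^k$ of $\chi(f(c))$.

Take a continuous function on $\mathbb T^k$ that equals −1 outside $W$ and has mean 1. Approximating it by Stone–Weierstrass gives $P$ as in (T4), with $A\neq\emptyset$, with $\operatorname{Re}c_0>0$, and with $\operatorname{Re}P<0$ outside $W$.

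For each $a\in A$ we have $a\cdot f^h(c^*)\notin E^*+O$. In particular, $a\cdot f^h$ is not constant near $c^*$. Semialgebraic functions are piecewise $C^1$ and piecewise monotone. So by (a) we can shrink $I$ until the following hold on it:

- $f^h$ is $C^1$, and none of the derivatives $(a\cdot f^h)'$ with $a\in A$ vanishes;
- the ordering of the absolute values of these derivatives is constant;
- all ratios of these derivatives are monotone.

Let $g=\pm\, a\cdot f^h$, where $a\in A$ gives the derivative of least absolute value and the sign makes $g'>0$. By (b), after one more shrinking, $g$ increases by an infinite amount on $I$.

Now (T4) gives $x\in I$ with $\operatorname{Re}P(\chi(f^h(x)))\ge\operatorname{Re}c_0>0$. Hence $\chi(f^h(x))\in W$. ∎

### 3.3 Back and forth

An isomorphism $h:E\to E^*$ of small fields is **good** if it preserves χ and satisfies:

**(G)** For each $a\in E^{>0}$ there is $b\in E$ with $\log a\approx b$ and $\log h(a)\approx h(b)$.

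The identity on ℝ is good, and the inverse of a good map is good. Call $(a,b)\in E^{>0}\times E$ a *linked pair* if $\log a\approx b$. A good map sends linked pairs to linked pairs.

**Proposition 3.** *Every good map extends to a good map whose domain contains any prescribed element of $K$.*

*Proof.* Take an elementary substructure $K_0\preceq K$ of cardinality $\mathfrak c$ containing the given domain and the prescribed element. By Zorn's lemma, there is a maximal good extension $h:E\to E^*$ with $E\subseteq K_0$. We show that $E=K_0$.

**Step 1. Every $c\in K_0\setminus E$ has $v(E\langle c\rangle)\ne v(E)$.**

Otherwise Lemma 2 extends $h$ to $E\langle c\rangle$, preserving χ. By (V3), every positive element of this field is ∼ an element of $E$, so (G) still holds. This contradicts maximality.

**Step 2. Every $b\in E$ occurs in a linked pair $(a,b)$.**

Let $c=\exp b\in K_0$. If $v(c)\in v(E)$, then $c\sim a$ for some $a\in E$, and we are done. So suppose that $v(c)\notin v(E)$, and put $c^*=\exp h(b)$. For each linked pair $(a,d)$,

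$$\log(c/a)\approx b-d,\qquad \log(c^*/h(a))\approx h(b-d).$$

The first quantity is infinite, so the second is infinite with the same sign. Every $a\in E^{>0}$ occurs in a linked pair, so $c^*$ matches $c$.

Lemma 2 gives an extension of $h$ that preserves χ and sends $c$ to some $x\sim c^*$. For a linked pair $(a,d)$ and $q\in\mathbb Q$,

$$\log(ac^q)\approx d+qb,\qquad \log(h(a)x^q)\approx h(d+qb).$$

By (V3), the extension satisfies (G). This contradicts maximality.

**Step 3. A sequence of logarithms.**

Suppose that $E\ne K_0$. By Step 1 and (V2), there is a positive infinite $z_0\in K_0$ with $v(z_0)\notin v(E)$.

Suppose that $z_j$ has these properties. For each linked pair $(a,b)$, the element $\log z_j-b\approx\log(z_j/a)$ is infinite. By Step 2, $\log z_j\notin E+O$. Applying Step 1 and (V2) to $\log z_j$, we can write

$$\log z_j=\beta_j+\epsilon_jz_{j+1},\tag{2}$$

where $\beta_j\in E$, $\epsilon_j=\pm1$, and $z_{j+1}\in K_0$ is positive infinite with $v(z_{j+1})\notin v(E)$. This defines $z_j$ for all $j\ge0$.

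In the rest of the proof, "matches" refers to $h$ unless stated otherwise. We claim:

**(M)** If $x>0$ and $\log x\approx h(\beta_j)+\epsilon_jy$ in $K^*$, then $x$ matches $z_j$ if and only if $y$ matches $z_{j+1}$.

Indeed, for each linked pair $(a,b)$,

$$\log(z_j/a)\approx \beta_j-b+\epsilon_jz_{j+1},\qquad \log(x/h(a))\approx h(\beta_j-b)+\epsilon_jy .$$

The first quantity is infinite. Under either matching hypothesis, all four quantities are therefore infinite with the same sign. Every $a\in E^{>0}$ and every $b\in E$ occurs in a linked pair, so both matching statements follow.

Call a sequence $(z_j^*)_{j\geq0}$ in $K^*$ a *copy* if, for every $j$, the element $z_j^*$ matches $z_j$ and

$$\log z_j^*\approx h(\beta_j)+\epsilon_jz_{j+1}^*.\tag{3}$$

Copies exist. Choose $z_0^*$ matching $z_0$, define the other terms by equality in (3), and use (M).

**Step 4. Every copy induces an isomorphism on $E\langle z_0,z_1,\dots\rangle$ that extends $h$ and satisfies (G).**

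By (V1), (2) and (3), we have $z_{j+1}\le3\log z_j\le6\sqrt{z_j}$, and likewise for the copy. So $z_{j+1}/z_j$ and $z_{j+1}^*/z_j^*$ are infinitesimal.

Consider a finite product $M=a\prod z_j^{q_j}$ with $a\in E^{>0}$ and rational exponents, and put $M^*=h(a)\prod(z_j^*)^{q_j}$. Choose a linked pair $(a,d)$ and put $b=d+\sum q_j\beta_j$. Then

$$\log M\approx b+\sum q_j\epsilon_jz_{j+1},\qquad \log M^*\approx h(b)+\sum q_j\epsilon_jz^*_{j+1}.\tag{4}$$

Suppose that some exponent is nonzero, and let $m$ be the least index with $q_m\ne0$. By (V1),

$$\log M\sim b+q_m\epsilon_mz_{m+1},\qquad \log M^*\sim h(b)+q_m\epsilon_mz^*_{m+1},$$

and both are infinite. They have the same sign because $z^*_{m+1}$ matches $z_{m+1}$. So $M$ and $M^*$ are both infinite or both infinitesimal.

It follows that the values $v(z_j)$ are ℚ-independent over $v(E)$. It also follows that each nonzero polynomial over $E$ in the $z_j$ has a single dominant term, and that the corresponding term dominates for the copy. Hence $z_j\mapsto z_j^*$ extends $h$ to an isomorphism of ordered fields, and then of their real closures. Property (G) follows from (4) and (V3).

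**Step 5. Some copy induces an isomorphism that preserves χ.**

Being such a copy is expressed by a set of formulas in countably many variables, with parameters in $E^*$. By saturation, it suffices to preserve χ on $E\langle z_0,\dots,z_n\rangle$ for each fixed $n$.

Start with any copy and adjust it for $j=n,n-1,\dots,0$ in turn. Suppose that its isomorphism preserves χ on $F=E\langle z_{j+1},\dots,z_n\rangle$, where $F=E$ if $j=n$. By Step 4, $v(z_j)\notin v(F)$. Apply case 2 of Lemma 2 to the restriction of the isomorphism to $F$. It lets us replace $z_j^*$ by some $x\sim z_j^*$ so that χ is preserved on $F\langle z_j\rangle$.

Keep the terms with index greater than $j$. For $l=j-1,\dots,0$, redefine

$$z_l^*=\exp\big(h(\beta_l)+\epsilon_lz_{l+1}^*\big).$$

Relation (3) still holds at every index, so by (M) the new sequence is a copy. Its isomorphism agrees with the one from Lemma 2 on $E$ and on $z_j,\dots,z_n$, hence on $F\langle z_j\rangle$. This completes the adjustment.

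Steps 4 and 5 give a good proper extension of $h$ with domain inside $K_0$, a contradiction. ∎

### 3.4 Proof of Theorem 1

We show by induction on basic formulas that, for every good $h:E\to E^*$ and every tuple $\bar a$ in $E$,

$$K\models\varphi(\bar a)\ \Longrightarrow\ K^*\models\varphi^{-\delta}(h\bar a).$$

Exact atoms are preserved by $h$.

Let $t$ be a basic function. Its semialgebraic ingredients map tuples from $E$ into $E$ and commute with $h$. By (G) and the preservation of χ, there is $b\in E$ with $t(\bar a)\approx b$ and $t(h\bar a)\approx h(b)$. If $t(\bar a)\ge0$, then $b>-\delta/2$. So $h(b)>-\delta/2$, and $t(h\bar a)>-\delta$. This handles numerical atoms.

The cases ∧ and ∨ are immediate. For ∃, use Proposition 3 to extend $h$ to a witness. For ∀, use it to extend $h^{-1}$ to an arbitrary element of $K^*$.

Finally, take $K$ to be an elementary extension of ℝ, and $K^*$ an elementary extension of an arbitrary model of **T**. The identity on ℝ is good. So if φ is true in ℝ, then $\varphi^{-\delta}$ holds in every model of **T**. By Gödel's completeness theorem, it is provable from **T**. ∎

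## 4. Proof of Theorem B

Solutions may be as large as a tower of exponentials, so ψ will not describe a solution directly. It will assert that $S$ contains a point whose coordinates satisfy a short list of inequalities valid for exp. Brouwer's theorem will turn any such point into an approximate solution.

Let $s\ge\max(n,2)$ be the input size. Norms are maximum norms unless marked otherwise. Products, exponentials and logarithms of vectors are taken coordinatewise.

### 4.1 Three tools

We use quantifier elimination in the following form [Ren; BPR, Chapter 14].

**(QE)** Consider a formula over the real field with a bounded number of quantifier blocks. Suppose that its number of variables, its number of polynomials and their degrees are $s^{O(1)}$, and that its integer coefficients have at most $b$ bits. Then it is equivalent to a quantifier-free formula with $2^{s^{O(1)}}$ polynomials, of degree $2^{s^{O(1)}}$, whose coefficients have at most $b\,2^{s^{O(1)}}$ bits.

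**Lemma 4** (Frank–Tardos [FT]). *Let $H\ge2$ be an integer. Every $x\in\mathbb R^n$ can be written as $\sum_{i=1}^n\lambda_iv_i$, with nonzero $v_i\in\mathbb Z^n$ and*

$$\|v_i\|\le H^n,\qquad \lambda_1\ge0,\qquad \lambda_{i+1}\ge H\|v_i\|\lambda_i .$$

*Proof.* For $x\ne0$, Dirichlet's theorem gives an integer $1\le q\le H^n$ and $v\in\mathbb Z^n$ with $\big\|qx/\|x\|-v\big\|<1/H$. Put $\lambda=\|x\|/q$. Then $\lambda\|v\|=\|x\|$. The remainder $x-\lambda v$ has norm less than $\lambda/H$, and its support is strictly smaller than that of $x$. Iterate, reverse the order of the terms, and pad at the start with terms having $\lambda_i=0$. ∎

**Lemma 5.** *Consider at most $D$ nonzero integer polynomials in $m$ variables, of degree at most $D$, with coefficients of absolute value at most $2^B$. Let $w^0\in\mathbb R^m$ and $0<\varepsilon\le1$, and suppose that*

$$e^L>2^{B+D}(D+1)^m(16D^2/\varepsilon)^{mD}.\tag{5}$$

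*Let $C$ be the polyhedron of all $w\in\mathbb R^m$ satisfying*

$$a\cdot w\ge\min(a\cdot w^0,L)\quad\text{whenever } a\in\mathbb Z^m,\ \|a\|\le D,\ a\cdot w^0\ge-L.\tag{6}$$

*Then there is $X\in[1,1+\varepsilon]^m$ such that, for each of the polynomials $P$, the value $P(Xe^w)$ has a constant nonzero sign for $w\in C$.*

*Proof.* For $P=\sum p_az^a$, choose $a_0$ in its support maximizing $a\cdot w^0$. Put

$$Q_w(X)=e^{-a_0\cdot w}P(Xe^w)=\sum p_ae^{-(a_0-a)\cdot w}X^a .$$

Each $Q_{w^0}$ has a coefficient of absolute value at least 1.

Put $\eta=\varepsilon/(4D^2)$. Given at most $D$ nonzero univariate polynomials of degree at most $D$, some $\xi\in[1,1+\varepsilon]$ is at distance at least η from all their complex roots. For each root ζ, we then have $1+|\zeta|\le4|\xi-\zeta|/\eta$. Factoring shows that the absolute value of each polynomial at ξ is at least $(\eta/4)^D$ times that of its largest coefficient.

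Apply this to one variable at a time. We obtain a single $X\in[1,1+\varepsilon]^m$ with $|Q_{w^0}(X)|\ge(\eta/4)^{mD}$ for all the given $P$.

Now let $w\in C$. If $(a_0-a)\cdot w^0\le L$, then (6) gives $(a_0-a)\cdot w=(a_0-a)\cdot w^0$. Otherwise both numbers are at least $L$. Therefore

$$|Q_w(X)-Q_{w^0}(X)|\le(D+1)^m2^{B+D}e^{-L}<(\eta/4)^{mD}.\qquad∎$$

### 4.2 Parameters

Consider any data consisting of an index $0\le k<n$, an integer $n\times n$ matrix $V$, and rationals $\varepsilon>0$ and $\rho_1,\dots,\rho_k$. Let $Y=(Y_j)_{j\le n}$ and $Z=(Z_i)_{k<i\le n}$ be positive vectors. Define $F(Y,Z)$ to be the set of $\lambda\in\mathbb R^n$ for which some $y$ satisfies

$$(V\lambda,y)\in\overline S,\qquad |y_j-Y_j|\le\varepsilon Y_j\ \ (j\le n),$$

$$|\lambda_i-\rho_i|\le\varepsilon\ \ (i\le k),\qquad Z_i/2\le\lambda_i\le Z_i\ \ (i>k).$$

This set is compact. When it is nonempty, let $\sigma(Y,Z)$ be its lexicographically least element. Let Ω be the set of points at which the semialgebraic function σ is defined and continuous.

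The set Ω has a definition with a bounded number of quantifier blocks, in which $V$, ρ and ε enter only as coefficients. By (QE), we can fix an integer $D=2^{s^{O(1)}}$, **depending only on $s$**, such that Ω is described by the signs of at most $D$ nonzero integer polynomials of degree at most $D$. Their coefficients have at most $Db$ bits, where $b$ bounds the bit size of the entries of $V$, ρ and ε.

Now put

$$\Delta=n\,(n+1)!\,D^{n+1},\qquad H=8n\Delta,\qquad\varepsilon=\delta/H^{n+1}.$$

We shall use matrices with entries bounded by $H^n$, and multiples $\rho_i$ of ε in an interval $[0,\Lambda]$. Then $b\le s^{O(1)}+O(\log\Lambda)$. Choose positive integers $L$ and Λ so that (5) holds with $B=Db$ and $m=2n$, and so that

$$e^L\ge H^{n+1}(\Lambda+1),\qquad\Lambda>8\Delta L,\qquad\Lambda\ge16\Delta^2.\tag{7}$$

The required lower bounds on $L$ are at most $2^{s^{O(1)}}\log\Lambda$. So we can take $\Lambda=2^{s^c}$ for a sufficiently large absolute constant $c$. Finally, put $N=\lceil\Lambda^2/\varepsilon\rceil$. All these parameters have polynomial bit length.

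### 4.3 The sentence ψ

The sentence asserts the existence of

- an index $k\in\{0,\dots,n\}$,
- an integer matrix $V$ with nonzero columns $v_i$ satisfying $\|v_i\|\le H^n$, and
- real vectors λ and $t$,

such that the following hold, where $g_i=H\|v_i\|$.

**(C1)** $(V\lambda,y)\in S$, where $y_j=\prod_it_i^{V_{ji}}$.

**(C2)** $\lambda_1\ge0$ and $t_1\ge1$. For $i<n$, $\ \lambda_{i+1}\ge g_i\lambda_i$ and $t_{i+1}\ge t_i^{g_i}$.

**(C3)** For $i\le k$, $\ \lambda_i\le\Lambda$ and $(1+\lambda_i/N)^N\le t_i\le(1+\varepsilon)(1+\lambda_i/N)^N$.

**(C4)** For $i>k$, $\ \lambda_i\ge\Lambda$, $\ t_i\ge2^\Lambda$ and $t_i\ge\lambda_i^{4\Delta}$.

Represent the integers by binary digits, and compute powers by repeated squaring with auxiliary variables. This gives an existential sentence that can be constructed in polynomial time.

For $0\le\xi\le\Lambda$ we have

$$0\le\xi-N\log(1+\xi/N)\le\varepsilon/2\le\log(1+\varepsilon).$$

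Thus $t_i=e^{\lambda_i}$ satisfies the bounds on $t_i$ in (C3). Conversely, (C3) implies $|\log t_i-\lambda_i|\le\varepsilon$.

Suppose that $(x,e^x)\in S$. Write $x=V\lambda$ by Lemma 4, put $t=e^\lambda$, and let $k$ be the number of indices with $\lambda_i\le\Lambda$. Then (C1)–(C4) hold. For the last inequality in (C4), use $\log\lambda_i\le\sqrt{\lambda_i}$ and $\Lambda\ge16\Delta^2$. This proves the first implication of Theorem B.

### 4.4 From ψ to an approximate solution

Let $k,V,\lambda^0,t$ witness ψ, and put $\mu^0=\log t$. Then $(V\lambda^0,e^{V\mu^0})\in S$. If $k=n$, this point has error at most $nH^n\varepsilon<\delta$, and we are done. So assume that $k<n$.

Put $\tau_i^0=\log\lambda_i^0$ for $i>k$, and $w^0=(V\mu^0,\tau^0)$. For $i\le k$, obtain $\rho_i$ by rounding $\lambda_i^0$ down to a multiple of ε. Define $F$, σ and Ω from these data.

**A continuous family of points.** At every point of the box $[1,1+\varepsilon]^{2n-k}\,e^{w^0}$, the set $F$ contains $\lambda^0$. So σ is defined on this box. A semialgebraic function is continuous off a nowhere dense set, so Ω is dense in the box.

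Apply Lemma 5 to the polynomials describing Ω, obtaining $X$ and $C$. Note that $w^0\in C$. None of these polynomials vanishes at $Xe^{w^0}$, so by density this point lies in Ω. Their signs are constant on $\{Xe^w:w\in C\}$, so this whole set lies in Ω. Hence

$$w\mapsto\sigma(Xe^w)\quad\text{is defined and continuous on }C.\tag{8}$$

**A compact polytope.** Let $U_\infty$ be the set of $\mu\in\mathbb R^n$ with

$$\mu_i=\mu^0_i\ \ (i\le k),\qquad\mu_i\ge\Lambda/2\ \ (i>k),\qquad\mu_{i+1}\ge g_i\mu_i/4\ \ (i<n).$$

It contains $\mu^0$, and its vectors are nonnegative and nondecreasing.

Let $\mu\in U_\infty$ and $a\in\mathbb Z^n$ with $\|a\|_1\le\Delta$. Suppose that the largest index $j$ with $a\cdot v_j\ne0$ satisfies $j>k$. Then

$$\sum_{i<j}|a\cdot v_i|\,\mu_i\le 4n\Delta\mu_j/H=\mu_j/2.$$

Consequently,

$$a\cdot V\mu\ \text{ has the sign of }a\cdot v_j,\qquad |a\cdot V\mu|\ge\mu_j/2.\tag{9}$$

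Put $R_k=\Lambda+1$. For $i>k$, define

$$\Theta_i=\Delta L+n\Delta H^nR_{i-1},\qquad R_i=2e^{\Theta_i}.$$

Let $U=\{\mu\in U_\infty:\mu_i\le R_i\text{ for }i>k\}$. This is a compact polytope. It contains the vector with $\mu_i=R_i$ for all $i>k$, because $R_i\ge2\Theta_i\ge H^{n+1}R_{i-1}/4$.

**Claim.** *For every $\mu\in U$ there is $\tau=(\tau_i)_{i>k}$ with $(V\mu,\tau)\in C$ and $\tau_i\le\Theta_i$ for all $i>k$.*

*Proof.* This is a linear system in at most $n$ unknowns, and the coefficients of the unknowns are integers bounded by $D$. Suppose that it is infeasible. By Farkas' lemma, a positive combination of at most $n+1$ of its inequalities eliminates τ and is false. Taking a minimal such combination and using Cramer's rule, we may assume that the multipliers are integers at most $n!\,D^n$.

Let $m_i\ge0$ be the multiplier of the inequality $\tau_i\le\Theta_i$. The inequalities taken from (6) then sum to an inequality $a\cdot V\mu+\sum m_i\tau_i\ge\gamma$, where $a\in\mathbb Z^n$ and

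$$\|a\|_1\le\Delta,\qquad\sum m_i\le\Delta,\qquad|\gamma|\le\Delta L.$$

Since $w^0\in C$ and the full combination is false,

$$a\cdot V\mu^0+\sum m_i\tau_i^0\ \ge\ \gamma\ >\ a\cdot V\mu+\sum m_i\Theta_i.\tag{10}$$

Let $j$ be the largest index with $a\cdot v_j\ne0$, and let $l$ be the largest index with $m_l>0$. Each is taken to be 0 if there is no such index. There are three cases.

*Case $l>j$.* Here $|a\cdot V\mu|\le n\Delta H^nR_{l-1}$. So the right side of (10) is at least $\Delta L\ge\gamma$, a contradiction.

*Case $l\le j\le k$.* All $m_i$ vanish and $a\cdot V\mu=a\cdot V\mu^0$. This contradicts (10).

*Case $l\le j$ and $j>k$.* By (C4), $\sum m_i\tau^0_i\le\Delta\tau_j^0\le\mu_j^0/4$. By (7), $\Delta L<\mu_j^0/4$. So (10) gives $a\cdot V\mu^0>-\mu_j^0/2$. Applying (9) to $\mu^0$ shows that $a\cdot v_j>0$. Applying (9) to μ then gives $a\cdot V\mu\ge\Lambda/4>\gamma$, which contradicts (10). ∎

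Triangulate $U$, choose τ at each vertex by the Claim, and interpolate linearly. By convexity, this gives a continuous function $\tau(\mu)$ satisfying the Claim throughout $U$. Using (8), define continuous maps on $U$ by

$$\lambda(\mu)=\sigma\big(Xe^{(V\mu,\tau(\mu))}\big),\qquad\Phi(\mu)=\big(\mu_1^0,\dots,\mu_k^0,\lambda_{k+1}(\mu),\dots,\lambda_n(\mu)\big).$$

**Φ maps $U$ into $U$.** Write $\lambda=\lambda(\mu)$ and $\tau=\tau(\mu)$. For $i>k$, the definition of $F$ gives $e^{\tau_i}/2\le\lambda_i\le2e^{\tau_i}$. By (6), (7), (C2) and (C4),

$$e^{\tau_i}\ge\min(\lambda_i^0,e^L)\ge\Lambda,\qquad e^{\tau_{i+1}-\tau_i}\ge\min(\lambda^0_{i+1}/\lambda_i^0,e^L)\ge g_i .$$

Hence $\Lambda/2\le\lambda_i\le R_i$ for $i>k$, and $\lambda_{i+1}\ge g_i\lambda_i/4$ for $k<i<n$.

If $k\geq1$, one inequality remains. We have $g_k\mu_k^0\le\lambda_{k+1}^0+g_k\varepsilon\le2\lambda_{k+1}^0$, and $g_k\mu_k^0\le e^L$ by (7). Therefore

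$$\lambda_{k+1}\ge\tfrac12\min(\lambda^0_{k+1},e^L)\ge g_k\mu_k^0/4.$$

**Conclusion.** By Brouwer's theorem, Φ has a fixed point μ. Put $\lambda=\lambda(\mu)$. Then $\lambda_i=\mu_i$ for $i>k$. For $i\le k$,

$$|\lambda_i-\mu_i|\le|\lambda_i-\rho_i|+|\rho_i-\lambda_i^0|+|\lambda_i^0-\mu_i^0|\le3\varepsilon.$$

By the definition of $F$, there is $y$ with $(V\lambda,y)\in\overline S$ and

$$1-\varepsilon\le y_je^{-(V\mu)_j}\le(1+\varepsilon)^2\qquad(j\le n).$$

Thus $y$ is positive and

$$\|V\lambda-\log y\|\le3nH^n\varepsilon+2\varepsilon<\delta.$$

This strict inequality also holds at nearby points of $S$. This proves Theorem B. ∎

## 5. The restrictions on numerical atoms are needed

**Proposition 6.**

1. *If numerical atoms may contain terms $w\sin s$, with $w$ a variable and $s$ a polynomial, then the δ-decision problem is undecidable. In the weakening form, this holds already for existential sentences with every atom perturbed.*
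2. *If numerical atoms may contain terms $p\pm e^q$, with $p$ and $q$ polynomials, then any δ-decision procedure decides the exact theory of (ℝ, +, ·, <, exp).*

*Proof.* (1) This is a variant of Richardson's argument [Ri]. Given $P\in\mathbb Z[x_1,\dots,x_n]$, compute an integer polynomial $G\ge1$ such that $\sum_i|\partial_iP(x')|\le G(x)$ whenever $\|x'-x\|_\infty\le1$. Let φ assert the existence of $x,p,w$ with

$$3\le p\le4,\qquad w\ge1+4G(x)(1+\|x\|_2^2),\qquad P(x)=0,$$

$$w\sin p=0,\qquad w\sin(px_i)=0\quad(i\le n).$$

If $P$ has an integer zero, then φ is true, with $p=\pi$.

Conversely, suppose that φ holds after every atom is weakened by 1/2. Then $|p-\pi|\le1/w$, and so

$$\operatorname{dist}(x_i,\mathbb Z)\le\tfrac12|\sin\pi x_i|\le\frac{1+\|x\|_2^2}{w}\le\frac1{4G(x)}.$$

The nearest integer vector $m$ satisfies $|P(m)|\le\frac12+\frac14$, so $P(m)=0$. A δ-decision procedure would therefore solve Hilbert's tenth problem.

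(2) Consider the formula

$$\exists u\,\exists z\ \big(z-e^u-1>0\ \wedge\ e^{x+u}-yz-1>0\big).$$

For $y>0$, this formula, its ½-strengthening and its ½-weakening are all equivalent to $y<e^x$. Indeed, each of them implies $e^{x+u}>yz>ye^u$. For the converse, take $z=e^u+2$ with $u$ large.

The graph of exp is definable from the relation $y<e^x$ and the exact order. So every sentence of the real exponential field can be effectively rewritten as one whose truth value is unchanged by ½-strengthening. ∎

The sentences in part 1 are ½-robust in the sense of [GAC]. So part 1 also answers the first question in [GAC, §8]: truth of unbounded δ-robust existential sentences over {+, ×, sin} is undecidable.
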